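\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[Oriented graphs on the curve complex]{Oriented graphs on the curve complex: short proofs of two rigidity theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A function on the simple closed curves of a closed surface orients the edges of the curve complex along which it is not constant. Tan and Yang proved that, among positive Dehn quasi-homothetic functions of a given type, this oriented graph determines the function up to scale. They also proved that its automorphisms come from homeomorphisms whenever the function has finite sublevel sets. We give short proofs of both theorems in full generality. The first is reduced, by choosing a minimal counterexample, to one limit for one configuration of curves. The second is reduced to Ivanov's theorem by an explicit test which decides from the oriented graph whether two curves intersect.
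\end{abstract}

\maketitle

\section{Introduction}

Ever since Kac asked whether the shape of a drum can be heard \cite{Kac}, geometers have looked for small amounts of data that determine a metric. Tan and Yang \cite{TY} considered a listener who has only relative pitch. This listener measures no lengths on a hyperbolic surface, but can tell which of two disjoint simple closed geodesics is the longer. They showed that this is enough to identify the surface. Our purpose is to simplify the proofs of their two main theorems.

Let $S$ be a closed, connected, oriented surface of genus $g\geqslant2$, let $C(S)$ be its curve complex, and let $V(S)$ be the set of vertices of $C(S)$. We say that two curves \emph{cross} if their geometric intersection number $i$ is positive. The \emph{oriented graph induced by} a function $L:V(S)\to\mathbb R$ has vertex set $V(S)$ and set of arrows
\[
G_L=\{(\alpha,\beta): i(\alpha,\beta)=0\text{ and }L(\alpha)<L(\beta)\}.
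\]
The first theorem concerns functions that grow under Dehn twists $T_\alpha$ in the way lengths do. We write $\mathbb N=\{1,2,\dots\}$ and $\mathbb R_+=(0,\infty)$.

\begin{definition}[\cite{TY}]\label{def:dqh}
Let $f:\mathbb N\to\mathbb R_+$, and let $A$ be a positive function on the ordered pairs of crossing curves. A function $L:V(S)\to\mathbb R$ is \emph{Dehn quasi-homothetic of type $(f,A)$} if
\begin{enumerate}
\item $f(n)\to\infty$ as $n\to\infty$;
\item for every $N$, the ratios $f(k)/f(j)$ with $j,k>N$ are dense in $\mathbb R_+$;
\item $L(T_\alpha^n\beta)/f(n)\to A(\alpha,\beta)L(\alpha)$ as $n\to\infty$, whenever $\alpha$ crosses $\beta$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 2]{TY}}]\label{thm:one}
Let $L_1,L_2:V(S)\to[0,\infty)$ be Dehn quasi-homothetic of the same type, with $G_{L_1}=G_{L_2}$. Then
\[
L_1(\alpha)L_2(\beta)=L_2(\alpha)L_1(\beta)
\]
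for every edge $\{\alpha,\beta\}$ of $C(S)$. If moreover $L_2$ is positive, then $L_1=kL_2$ for a constant $k\geqslant0$.
\end{theorem}

Fix one of the two notions of length, hyperbolic or extremal. For $X$ in the Teichm\"uller space $\mathcal T(S)$, let $C_X(S)$ be the oriented graph induced by that length function of $X$.

\begin{corollary}[\cite{TY}]\label{cor:one}
If $C_X(S)=C_Y(S)$, then $X=Y$.
\end{corollary}

The second theorem concerns symmetries. Here the difficulty is that $G_L$ forgets each edge of $C(S)$ whose ends have the same value, so two curves joined by no arrow may or may not cross.

\begin{definition}
A function $L:V(S)\to\mathbb R$ has \emph{finite sublevel sets} if, for each $r\in\mathbb R$, only finitely many $\alpha$ satisfy $L(\alpha)\leqslant r$.
\end{definition}

\begin{theorem}\label{thm:two}
If $L$ and $L'$ have finite sublevel sets, then every isomorphism of oriented graphs $G_L\to G_{L'}$ is induced by a self-homeomorphism of $S$.
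\end{theorem}

\begin{corollary}\label{cor:two}
Every isomorphism $C_X(S)\to C_Y(S)$ is induced by an isometry from $X$ to $Y$.
\end{corollary}

The cases $L=L'$ and $X=Y$ are \cite[Theorem 5 and Corollary 6]{TY}. Allowing two functions costs nothing in our proof.

\subsection*{Some remarks on history}

McShane and Parlier \cite[Theorem 6.1]{MP} showed that a point of $\mathcal T(S)$ is determined by the order of the lengths of all simple closed geodesics. Parlier, Vo and Xu \cite{PVX} allowed variable boundary lengths by also using non-simple geodesics. In \cite[Section 4]{PVX}, unequal length ratios are turned into opposite length orders by winding around two curves at suitable rates. Tan and Yang adapted this idea to disjoint curves. Theirs are the only earlier proofs of the two theorems that we know of.

Their proof of Theorem \ref{thm:one} \cite[Section 3.1]{TY} passes through three statements about abstract graphs with twists. To apply these to $C(S)$, one needs an induced $4$-cycle through every edge joining two non-separating curves, another through every edge joining two separating curves, and an auxiliary curve for every mixed edge. We keep two ideas from that proof: twisting at suitable rates, and the fact that a failure of the desired identity survives high twisting. The simplification is that a minimal counterexample has connected complement. Thus a single move replaces the case distinction, and the comparison is made only for curves on two different handles. An explicit choice of rate then replaces the $\varepsilon$-estimates by one limit.

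Their proof of Theorem \ref{thm:two} \cite[Section 3.2]{TY} takes several pages. It characterizes non-separating curves in $G_L$, builds pants decompositions along which $L$ increases, and treats two cases in a five-holed sphere or two-holed torus using limits of measured foliations. We need none of these steps, and share only the final appeal to Ivanov's theorem. Detecting a configuration of curves through its common link is a familiar technique; see for example \cite{AAC,LMP}. Our observation is that crossing can be detected in this way even when each link is known only up to a finite set.

\subsection*{Outline of the paper}

Section \ref{sec:pre} lists the standard facts we use and proves two elementary lemmas about curves. Theorem \ref{thm:one} is proved in Subsection \ref{sub:one} and Theorem \ref{thm:two} in Subsection \ref{sub:two}. The corollaries are deduced in Section \ref{sec:app}. No proof relies on a result of \cite{TY}.

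\section{Preliminaries}\label{sec:pre}

\subsection{Curve complex}

A \emph{curve} is an essential simple closed curve in $S$, or its isotopy class, and $V(S)$ is the set of these classes. Two classes $\alpha,\beta$ are \emph{disjoint} if $\alpha\neq\beta$ and $i(\alpha,\beta)=0$. We regard $C(S)$ as the graph on $V(S)$ whose edges are the disjoint pairs. It is connected \cite[Theorem 4.3]{FM}. The \emph{link} $\Lk(\alpha)$ is the set of curves disjoint from $\alpha$.

\begin{theorem}[Ivanov \cite{Iva}]\label{thm:ivanov}
For $g\geqslant 2$, every automorphism of the graph $C(S)$ is induced by a self-homeomorphism of $S$, possibly reversing orientation.
\end{theorem}

\subsection{Dehn twist}

The twist $T_\alpha$ is represented by a homeomorphism supported in a thin annulus about $\alpha$. It acts on $V(S)$ preserving $i$, and it fixes $\alpha$ and every element of $\Lk(\alpha)$. By \cite[Proposition 3.2]{FM},
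\begin{equation}\label{eq:twist}
i(T_\alpha^n\beta,\beta)=n\cdot i(\alpha,\beta)^2\qquad(n\in\mathbb N).
\end{equation}

\subsection{Geometric intersection number}

Two transverse curves realize their intersection number if and only if they form no bigon. In particular, distinct simple closed geodesics of a hyperbolic metric realize it \cite[Proposition 1.7 and Corollary 1.9]{FM}. Each of the two theorems needs one lemma on the existence of crossing curves.

\begin{lemma}\label{lem:one}
Let $\alpha,\beta$ be disjoint curves. Cut $S$ along $\beta$, and let $F$ be the component containing $\alpha$. If $\alpha$ separates $F$, then $\alpha$ crosses a curve $\xi\subset F$ that does not separate $F$.
\end{lemma}

\begin{proof}
Since $\beta$ is essential and $g\geqslant2$, the surface $F$ has positive genus. Hence so does one of the two sides of $\alpha$ in $F$. On that side take an arc with both ends on $\alpha$ that runs over a handle, so that some closed curve on that side meets it transversely once. The other side is neither a disc nor an annulus, because $\alpha$ is essential and not isotopic to $\beta$. It therefore contains an arc with the same ends that cuts off no disc.

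The union $\xi$ of the two arcs meets a closed curve of $F$ once, so it does not separate $F$. A bigon between $\alpha$ and $\xi$ can contain neither of the essential curves $\alpha,\beta$, so it would be a disc cut off by one of the arcs. There is no such disc, and hence $i(\alpha,\xi)=2$.
\end{proof}

\begin{lemma}\label{lem:two}
If $\alpha,\beta$ are disjoint and $\gamma$ crosses both, then $\gamma$ crosses infinitely many curves in $\Lk(\alpha)\cap\Lk(\beta)$.
\end{lemma}

\begin{proof}
Realize $\alpha,\beta,\gamma$ as geodesics of a hyperbolic metric. Let $R$ be a regular neighborhood of the connected set $\alpha\cup\beta\cup\gamma$, with all complementary discs filled in. Choose $\sigma\in\Lk(\alpha)\cap\Lk(\beta)$ as follows. If $R\neq S$, take a component of $\partial R$; it is essential, and it differs from $\alpha$ and $\beta$ because it misses $\gamma$. If $R=S$, take any third curve of a pants decomposition containing $\alpha$ and $\beta$.

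Extend $\alpha,\beta,\sigma$ to a pants decomposition and cut along all its curves except $\sigma$. The piece containing $\sigma$ is a one-holed torus or a four-holed sphere. It contains infinitely many curves $\delta$ crossing $\sigma$, and all of them lie in $\Lk(\alpha)\cap\Lk(\beta)$. If such a $\delta$ did not cross $\gamma$, its geodesic would miss $\alpha\cup\beta\cup\gamma$, and so $\delta$ could be isotoped off $R$. This is impossible, since either $R=S$ or $\delta$ crosses a component of $\partial R$.
\end{proof}

\subsection{Hyperbolic length and extremal length}\label{sub:length}

This subsection is needed only for the corollaries. The space $\mathcal T(S)$ consists of the hyperbolic metrics on $S$ up to isotopy. For $X\in\mathcal T(S)$, let $L_X(\alpha)$ be the length of the geodesic in the class $\alpha$. The extremal length $\Ext_X(\alpha)$ is the supremum, over metrics of area one conformal to $X$, of the squared infimal length of $\alpha$. Let $\ell_X$ denote $L_X$ or $\sqrt{\Ext_X}$, according to the notion of length fixed in the introduction, so that $C_X(S)=G_{\ell_X}$. We use three classical facts.

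\begin{enumerate}
\item[(a)] The positive function $\ell_X$ extends to the space of measured foliations, continuously and homogeneously of degree one; see \cite{Bon} and \cite[Proposition 3]{Ker}. In that space $\frac1nT_\alpha^n\beta\to i(\alpha,\beta)\alpha$, by \cite[Proposition 3.4]{FM}. Hence $\ell_X$ is Dehn quasi-homothetic of type $(n\mapsto n,\,i)$.
\item[(b)] The function $\ell_X$ has finite sublevel sets. Indeed, $X$ has finitely many closed geodesics below any given length, and $\Ext_X\geqslant L_X^2/(4\pi(g-1))$.
\item[(c)] If $X\neq Y$, then $\ell_X(\alpha)<\ell_Y(\alpha)$ for some $\alpha\in V(S)$; see \cite{Thu} and \cite[Theorem 4]{Ker}.
\end{enumerate}

\section{General theory}

\subsection{Dehn quasi-homothetic functions}\label{sub:one}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $(f,A)$ be the common type, and put
\[
D(\alpha,\beta)=L_1(\alpha)L_2(\beta)-L_2(\alpha)L_1(\beta).
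\]
Suppose that $D(\alpha,\beta)\neq0$ for some disjoint $\alpha,\beta$. Choose such a pair that cuts $S$ into as few pieces as possible.

\textbf{There is only one piece.} Otherwise one of the two curves has different pieces on its two sides. As $D$ is antisymmetric, we may assume that it is $\alpha$. Take $\xi$ from Lemma \ref{lem:one}. The disjoint pair $(\xi,\beta)$ cuts $S$ into fewer pieces than $(\alpha,\beta)$, and so does its image $(T_\alpha^n\xi,\beta)$ under $T_\alpha^n$. Minimality and condition (3) give the contradiction
\[
0=\frac{D(T_\alpha^n\xi,\beta)}{f(n)}\longrightarrow A(\alpha,\xi)\,D(\alpha,\beta)\neq0 .
\]

\textbf{Some edge is oriented in opposite ways.} Since $S\setminus(\alpha\cup\beta)$ is connected, the classification of surfaces shows that $\alpha$ and $\beta$ are non-separating curves in two disjoint one-holed tori \cite[Section 1.3]{FM}. In these tori choose $\xi$ crossing $\alpha$ and $\eta$ crossing $\beta$. Then $T_\alpha^j\xi$ and $T_\beta^k\eta$ are disjoint for all $j,k$.

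Put $L=L_1+L_2$. Since $L_1,L_2\geqslant0$ and $D(\alpha,\beta)\neq0$, both $L(\alpha)$ and $L(\beta)$ are positive. By condition (2), we can let $j,k\to\infty$ along a sequence of pairs for which
\[
\frac{A(\beta,\eta)f(k)}{A(\alpha,\xi)f(j)}\longrightarrow\frac{L(\alpha)}{L(\beta)} .
\]
For $m=1,2$, condition (3) now gives
\[
\frac{L_m(T_\alpha^j\xi)-L_m(T_\beta^k\eta)}{A(\alpha,\xi)f(j)}
\longrightarrow L_m(\alpha)-\frac{L(\alpha)}{L(\beta)}L_m(\beta)
=(-1)^{m-1}\frac{D(\alpha,\beta)}{L(\beta)} .
\]
The two limits are non-zero and have opposite signs. So $L_1$ and $L_2$ eventually orient the edge $\{T_\alpha^j\xi,T_\beta^k\eta\}$ in opposite ways, contrary to $G_{L_1}=G_{L_2}$.

Thus $D$ vanishes on every edge. If $L_2>0$, then $L_1/L_2$ agrees at the two ends of every edge, and it is constant because $C(S)$ is connected.
\end{proof}

\subsection{Functions with finite sublevel sets}\label{sub:two}

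Let $L$ have finite sublevel sets, and let $N(\alpha)=\{\delta:(\alpha,\delta)\in G_L\}$. Only finitely many curves $\delta$ satisfy $L(\delta)\leqslant L(\alpha)$, so
\begin{equation}\label{eq:link}
N(\alpha)\subseteq\Lk(\alpha)\quad\text{and}\quad\Lk(\alpha)\setminus N(\alpha)\text{ is finite}.
\end{equation}
For distinct curves $\alpha,\beta$, define
\[
H(\alpha,\beta)=\bigl\{\gamma\notin N(\alpha)\cup N(\beta)\ :\ \bigl(N(\alpha)\cap N(\beta)\bigr)\setminus N(\gamma)\text{ is finite}\bigr\}.
\]

\begin{proposition}\label{prop:test}
Distinct curves $\alpha$ and $\beta$ cross if and only if $H(\alpha,\beta)$ is infinite.
\end{proposition}

\begin{proof}
Suppose that $\alpha$ and $\beta$ cross, and let $\gamma_n=T_\alpha^n\beta$ for $n\in\mathbb N$. These curves cross $\alpha$, and by \eqref{eq:twist} they cross $\beta$ and are pairwise distinct. The twist $T_\alpha^n$ fixes $\Lk(\alpha)$ pointwise, so $\Lk(\alpha)\cap\Lk(\beta)\subseteq\Lk(\gamma_n)$. By \eqref{eq:link}, every $\gamma_n$ belongs to $H(\alpha,\beta)$.

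Suppose that $\alpha$ and $\beta$ are disjoint. If $\gamma$ crosses both, then Lemma \ref{lem:two} and \eqref{eq:link} show that $(N(\alpha)\cap N(\beta))\setminus N(\gamma)$ is infinite, so $\gamma\notin H(\alpha,\beta)$. Therefore
\[
H(\alpha,\beta)\subseteq\bigl(\Lk(\alpha)\cup\Lk(\beta)\bigr)\setminus\bigl(N(\alpha)\cup N(\beta)\bigr),
\]
and this set is finite by \eqref{eq:link}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The sets $H(\alpha,\beta)$ are defined by the oriented graph alone. So an isomorphism $\varphi:G_L\to G_{L'}$ maps $H(\alpha,\beta)$ bijectively onto the set $H(\varphi\alpha,\varphi\beta)$ formed in $G_{L'}$. By Proposition \ref{prop:test}, $\alpha$ crosses $\beta$ exactly when $\varphi\alpha$ crosses $\varphi\beta$. Hence $\varphi$ is an automorphism of $C(S)$, and Theorem \ref{thm:ivanov} applies.
\end{proof}

\section{Applications to length functions}\label{sec:app}

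We deduce the corollaries as in \cite[Section 4]{TY}, using facts (a)--(c) of Subsection \ref{sub:length}.

\subsection{Proof of Corollary \ref{cor:one}}

By (a) and Theorem \ref{thm:one}, $\ell_X=k\ell_Y$ for a constant $k$. If $X\neq Y$, then (c) applied to $(X,Y)$ gives $k<1$, while (c) applied to $(Y,X)$ gives $k>1$. Hence $X=Y$. \qed

\medskip

Tan and Yang also show that a graph induced by hyperbolic length never equals one induced by extremal length. That follows from Theorem \ref{thm:one} and the separate fact that $L_X$ is never proportional to $\sqrt{\Ext_Y}$ \cite[Section 2.5]{TY}, which we do not reprove.

\subsection{Proof of Corollary \ref{cor:two}}

By (b) and Theorem \ref{thm:two}, an isomorphism $\varphi:C_X(S)\to C_Y(S)$ is induced by a homeomorphism $h$, which we may take to be a diffeomorphism. Since $\ell_{h^*Y}=\ell_Y\circ\varphi$, we have $C_{h^*Y}(S)=C_X(S)$. Corollary \ref{cor:one} gives $h^*Y=X$, so $h$ is isotopic to an isometry from $X$ to $Y$. \qed

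\section{Conclusion}

Both proofs use less than the theorems assume. The proof of Theorem \ref{thm:one} never invokes condition (1) of Definition \ref{def:dqh}. Moreover, from one edge with $D\neq0$ it produces infinitely many oppositely oriented edges, each formed by two curves with connected complement. So the hypothesis $G_{L_1}=G_{L_2}$ can be weakened: it suffices that only finitely many edges of this one topological type are oriented oppositely.

The proof of Theorem \ref{thm:two} uses the function only through \eqref{eq:link}. It therefore applies to every directed graph on $V(S)$ in which the arrows leaving each vertex end at a cofinite subset of its link. In particular, $C(S)$ can be reconstructed after deleting any set of edges that is finite at each vertex. The graphs induced by intersection with a measured foliation, for which Tan and Yang announce a similar theorem, need not satisfy \eqref{eq:link} and are not covered by this argument.

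\end{document}
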